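\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\KMS}{\operatorname{KMS}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\PSL}{\operatorname{PSL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Equilibria on group $C^*$-algebras]{Equilibria on reduced group $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit simple unital $C^*$-algebras on which most KMS bundles do not occur,
answering a question of Thomsen in the negative. On the reduced $C^*$-algebra of a
non-abelian free group, of a torsion free non-elementary hyperbolic group, or of
$\PSL_d(\mathbb Z)$, $d\geq 3$, every flow has at most one KMS state at each
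sufficiently high temperature. This holds at all temperatures when the group lies
in the domain of the generator. The proof also shows that the bidual of the reduced
$C^*$-algebra of a hyperbolic group is the direct sum of the group von Neumann
algebra and an injective von Neumann algebra. In contrast, the $\KMS_{\infty}$
states of a flow on these algebras can form any continuum.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be a flow on a unital $C^*$-algebra $A$. Its equilibrium states at
inverse temperature $\beta\in\mathbb R$ are the $\beta$-KMS states, \cite{BR}. They
form a simplex $S^\sigma_\beta$, and one speaks of a phase transition when this
simplex has more than one point. The simplices are the fibres of a proper simplex
bundle over $\mathbb R$, the \emph{KMS bundle} of $\sigma$, \cite{ET}. The weak* limit
points of $\beta$-KMS states as $\beta\to\pm\infty$ form two compact sets
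$\KMS_{\pm\infty}(\sigma)$.

Since the work of Bratteli, Elliott, Herman and Kishimoto, \cite{BEH}, \cite{BEK},
these objects have been known to be very flexible. More recently it has turned out
that the flexibility persists when the algebra is fixed in advance. Every proper
simplex bundle with the right fibre over $0$ is a KMS bundle on any given simple
unital infinite dimensional AF-algebra, \cite{ET}, and on any given unital separable
$\mathcal Z$-stable algebra with a unique trace, \cite{ES}. Other classifiable
algebras are treated in \cite{EST} and \cite{N}. In \cite{Th} Thomsen showed that on
AF-algebras one can prescribe $\KMS_{\pm\infty}(\sigma)$ as well. In the introduction
of that paper he raises the possibility that on \emph{every} simple unital separable
infinite dimensional $C^*$-algebra, the only restriction on a KMS bundle is the one
imposed at $\beta=0$ by the traces. Restrictions have been found for special flows,
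such as the diagonal flows on crossed products studied in \cite{CV}, but we know of
none that applies to all flows on such an algebra.

We show that there are severe restrictions, already for $A=C^*_r(\mathbb F_2)$. Let
$\tau$ be the trace of $A$ and $N$ the group von Neumann algebra. Say that $\sigma$ is
\emph{weakly inner} when $\sigma_t=\Ad e^{itH}$ for a self-adjoint operator $H$
affiliated with $N$. The obvious candidate for a $\beta$-KMS state is then the
\emph{Gibbs state}
\begin{equation}\label{gibbs}
a\ \mapsto\ \frac{\tau(e^{-\beta H}a)}{\tau(e^{-\beta H})} .
\end{equation}
We prove that for every flow on $A$ and all small $\beta\neq0$ the following
alternative holds. If the flow is weakly inner, the Gibbs state exists and is the only
$\beta$-KMS state. If it is not, there is no $\beta$-KMS state. So phase transitions
cannot accumulate at $\beta=0$, and a set such as $[0,\infty)$ is never the set of
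inverse temperatures at which KMS states exist.

The alternative holds for \emph{all} $\beta\neq0$ when the group elements lie in the
domain of the generator, and also when the generator is a pointwise limit of inner
derivations. Such flows have only two possible KMS bundles, a line and a point. The
same results hold for all groups with rapid decay that are not inner amenable, and for
$\PSL_d(\mathbb Z)$, $d\geq3$. For flows that satisfy neither of the two regularity
conditions we do not decide whether phase transitions can occur at low temperatures.

The rigidity reflects a property of the representations of $A$ that has nothing to do
with flows. We show that when $\Gamma$ is hyperbolic, every representation of
$C^*_r(\Gamma)$ which is disjoint from the regular representation generates an
injective von Neumann algebra. Thus $C^*_r(\mathbb F_n)$, $2\le n<\infty$, has exactly
one non-injective factor representation up to quasi-equivalence. We are not aware that
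this has been observed before.

At zero temperature nothing is rigid. We show that any two continua are the sets
$\KMS_{\pm\infty}(\sigma)$ of an inner flow, on any simple unital separable infinite
dimensional $C^*$-algebra with a unique trace. For the regular flows on the algebras
of free groups and of $\PSL_d(\mathbb Z)$ this completes the solution of the
realization problem posed in \cite{Th}.

\subsection{On the methods}
The cyclic vector of a KMS state almost commutes with a unitary when the unitary adds
little energy to the state. This is a quantitative form of passivity, \cite{PW2}. It is
therefore enough to establish
\begin{itemize}
\item[(a)] that a state whose cyclic vector almost commutes with finitely many given
group elements is close to $\tau$ in norm, and
\item[(b)] that the average energy added by these elements, multiplied by $\beta$, can
be made small.
\end{itemize}

For groups with property (T), item (a) is immediate. For normal states on $N$ it is the
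spectral gap familiar from \cite{Ef} and \cite{C1}. The main point is to reach the
states that are not normal. We do this by showing that under rapid decay the standard
bimodule of any representation of $A$ is a limit of the standard bimodule of $N$. The
proof combines a spectral radius estimate in the spirit of \cite{CHH} with the
convexity argument for self-polar forms from Haagerup's characterization of the weak
expectation property, see \cite{Pi}. Injectivity is then obtained from the
Akemann--Ostrand property and local reflexivity, as in Ozawa's work \cite{Oz}.

Item (b) is automatic at high temperature. At low temperature we achieve it by an inner
perturbation of the flow, using that $\tau$ is the unique stationary state for a random
walk on the group. This property of the trace was introduced by Hartman and Kalantar,
\cite{HK}. The existence of the Gibbs state is an instance of the principle that a
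spectral gap gives exponential integrability, \cite{GM}. The construction at zero
temperature is a non-commutative version of the nested wells of van Enter and Ruszel,
\cite{ER}.

\section{On KMS states and their cyclic vectors}

Let $A$ be a unital separable $C^*$-algebra and $\varphi$ a state with GNS
representation $(H_\varphi,\pi_\varphi,\Omega_\varphi)$. We call $\varphi$
\emph{separating} when $\Omega_\varphi$ is separating for $\pi_\varphi(A)''$. Let then
$J$ and $\Delta$ be the modular conjugation and the modular operator. The formula
$x\xi y:=\pi_\varphi(x)J\pi_\varphi(y)^*J\xi$ makes $H_\varphi$ an $A$-bimodule in which
$\Omega_\varphi x=\Delta^{1/2}x\Omega_\varphi$. We write $[x,\xi]:=x\xi-\xi x$ and set
$$
s_\varphi(x):=\langle \Omega_\varphi x,x\Omega_\varphi\rangle
=\langle\Delta^{1/2}x\Omega_\varphi,x\Omega_\varphi\rangle .
$$
This is a quadratic form on $A$, and by polarization it determines all the numbers
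$\langle x\Omega_\varphi y,\Omega_\varphi\rangle$. Note that
$0\le s_\varphi(x)=s_\varphi(x^*)\leq\|x\|^2$, and that
$\|[u,\Omega_\varphi]\|^2=2-2s_\varphi(u)$ when $u$ is unitary. The following formula is
a version of one due to Pusz and Woronowicz, \cite{PW1}.

\begin{lemma}\label{formula}
When $\varphi$ is separating,
$$
s_\varphi(x)=\frac1\pi\int_0^\infty\inf_{y\in A}
\big\{\lambda\varphi((x-y)^*(x-y))+\varphi(yy^*)\big\}\,\lambda^{-3/2}\,\mathrm d\lambda .
$$
In particular, $\varphi\mapsto s_\varphi(x)$ is concave on any convex set of separating
states, and $\limsup_n s_{\varphi_n}(x)\leq s_\varphi(x)$ when separating states
$\varphi_n$ converge to $\varphi$ in the weak* topology.
\end{lemma}
\begin{proof}
By Kaplansky's density theorem $A\Omega_\varphi$ is a core for $\Delta^{1/2}$, and
$\varphi(yy^*)=\|\Delta^{1/2}y\Omega_\varphi\|^2$. By the spectral theorem the infimum
is therefore
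$\langle\lambda\Delta(\lambda+\Delta)^{-1}x\Omega_\varphi,x\Omega_\varphi\rangle$. The
formula follows because
$\int_0^\infty \lambda^{-1/2}r(\lambda+r)^{-1}\,\mathrm d\lambda=\pi\sqrt r$ for
$r\geq0$. The infimum is concave and upper semi-continuous in $\varphi$, and it is at
most $\min\{\lambda,1\}\|x\|^2$. The last two assertions follow from this and Fatou's
lemma.
\end{proof}

Let $\sigma$ be a flow on $A$. We denote its generator by $\delta$ and the domain of
$\delta$ by $D(\delta)$. Let $\beta\neq0$. We use the following facts from Sections 5.3
and 5.4 of \cite{BR}.
\begin{itemize}
\item[(K1)] A $\beta$-KMS state is separating, and its modular group extends
$\sigma_{-\beta t}$.
\item[(K2)] The extremal $\beta$-KMS states are factor states. Two different ones are
disjoint, and hence at norm distance $2$.
\item[(K3)] When $h=h^*\in A$, the derivation $\delta+i[h,\cdot\,]$ generates a flow
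$\sigma^h$. There is a bijection from $S^\sigma_\beta$ onto $S^{\sigma^h}_\beta$ which
takes each state to a quasi-equivalent one.
\end{itemize}

\begin{lemma}\label{energy}
Let $\omega\in S^\sigma_\beta$ and let $v\in D(\delta)$ be a unitary. Then
$$
\|[v,\Omega_\omega]\|^2\ \leq\ \beta\,\omega\big(-iv^*\delta(v)\big).
$$
\end{lemma}
\begin{proof}
Define $L$ by $e^{itL}x\Omega_\omega=\sigma_t(x)\Omega_\omega$. Then
$\Delta=e^{-\beta L}$ by (K1), and $Lv\Omega_\omega=-i\delta(v)\Omega_\omega$. Since
$e^{-r}\geq1-r$,
$$
s_\omega(v)=\langle e^{-\beta L/2}v\Omega_\omega,v\Omega_\omega\rangle
\geq 1-\frac\beta2\,\omega\big(-iv^*\delta(v)\big). \qedhere
$$
\end{proof}

\begin{lemma}\label{polar}
Let $x\in D(\delta)$ be invertible. The unitary $v=x(x^*x)^{-1/2}$ is in $D(\delta)$ and
$\|\delta(v)\|\leq C_x\|\delta(x)\|$, where $C_x$ does not depend on the flow.
\end{lemma}
\begin{proof}
Write $(x^*x)^{-1/2}$ as a Cauchy integral of resolvents, and use that
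$y^{-1}\in D(\delta)$ and $\delta(y^{-1})=-y^{-1}\delta(y)y^{-1}$ when $y\in D(\delta)$
is invertible.
\end{proof}

In particular, every unitary in $A$ is a norm limit of unitaries from $D(\delta)$.

\subsection{Consequences of a gap}
Let $\tau$ be a faithful trace state on $A$ and set $N:=\pi_\tau(A)''$. We identify
$H_\tau$ with $L^2(N)$ and write $\|\cdot\|_p$ for the norm in $L^p(N)$.

\begin{defn}\label{gap}
Unitaries $u_1=1,u_2,\dots,u_m$ in $A$ form a \emph{gap set} when there is a
$\kappa>0$ such that
\begin{itemize}
\item[(G1)] $\kappa^2\|\xi-\tau(\xi)1\|_2^2\leq\sum_{j}\|[u_j,\xi]\|_2^2$ for all
$\xi\in L^2(N)$, and
\item[(G2)] $\kappa^2\|\varphi-\tau\|^2\leq4\sum_{j}\|[u_j,\Omega_\varphi]\|^2$ for all
separating states $\varphi$ on $A$.
\end{itemize}
\end{defn}

Assume in the rest of this section that $u_1,\dots,u_m$ is a gap set. Then $\tau$ is the
only trace state by (G2), and $N$ is a factor. A state on $A$ will be called
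\emph{normal} when it extends to a normal state on $N$. When $\sigma$ is weakly inner,
the operator $H$ is unique up to an additive constant, and $\sigma^h$ is weakly inner
with $H+h$ in place of $H$.

\begin{lemma}\label{normal}
Let $\beta\neq0$. There is a normal $\beta$-KMS state if and only if $\sigma$ is weakly
inner and $\tau(e^{-\beta H})<\infty$. It is then the Gibbs state \eqref{gibbs}.
\end{lemma}
\begin{proof}
A normal $\beta$-KMS state is faithful on $N$ by (K1). It has the form $\tau(a\,\cdot)$
for an injective positive $a\in L^1(N)$, and its modular group is $\Ad a^{it}$. Hence
$H=-\beta^{-1}\log a$ implements $\sigma$. Conversely, the modular group of
\eqref{gibbs} is $\Ad e^{-i\beta tH}$, so \eqref{gibbs} is a $\beta$-KMS state.
\end{proof}

Let $v_1=1,v_2,\dots,v_m$ be unitaries such that $2\sqrt m\,\|v_j-u_j\|\leq\kappa/2$ for
all $j$. Then (G1) holds for the $v_j$ with $\kappa/2$ in place of $\kappa$. Set
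$$
\Psi(\xi):=\frac1m\sum_{j=1}^m v_j^*\xi v_j .
$$
Since
$\|\Psi(\xi)\|_2^2=\|\xi\|_2^2-\frac1{2m^2}\sum_{j,k}\|v_j^*\xi v_j-v_k^*\xi v_k\|_2^2$
and $v_1=1$, we find that
\begin{equation}\label{rho}
\|\Psi(\xi)\|_2\leq\rho\|\xi\|_2\quad\text{when }\tau(\xi)=0,
\qquad\text{where }\rho:=\Big(1-\frac{\kappa^2}{4m^2}\Big)^{1/2}<1 .
\end{equation}

\begin{prop}\label{key}
There is a $c>0$, depending only on $m$ and $\kappa$, with the following property. Let
$\sigma$ be a flow and $\beta\neq0$. Let $v_1=1,v_2,\dots,v_m$ be unitaries in
$D(\delta)$ with $\|v_j-u_j\|\leq c$, and assume that
$$
b:=-\frac im\sum_{j=1}^m v_j^*\delta(v_j)
$$
satisfies $|\beta|\,\|b\|\leq c$. If $\sigma$ is weakly inner, then
$\tau(e^{-\beta H})<\infty$ and the Gibbs state is the only $\beta$-KMS state. Otherwise
$S^\sigma_\beta=\emptyset$.
\end{prop}
\begin{proof}
We take $c$ so small that \eqref{rho} holds. Let $\omega\in S^\sigma_\beta$. By Lemma
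\ref{energy}, $\sum_j\|[v_j,\Omega_\omega]\|^2\leq m\beta\omega(b)\leq mc$. Hence (G2)
gives
$$
\|\omega-\tau\|\leq\frac2\kappa\big(\sqrt{mc}+2c\sqrt m\big),
$$
which is less than $1$ when $c$ is small. By (K2) there is at most one extremal
$\beta$-KMS state, and hence at most one $\beta$-KMS state. If it exists, it is a factor
state which is not disjoint from $\tau$, and so it is normal. By Lemma \ref{normal} it
remains only to show that $\tau(e^{-\beta H})<\infty$ when $\sigma$ is weakly inner.

Set $U_t:=e^{itH}$. Since $\|[v_j,U_t]\|=\|\sigma_t(v_j)-v_j\|\leq|t|\,\|\delta(v_j)\|$,
it follows from (G1) for the $v_j$ that there is a constant $C$ such that
$$
1-|\tau(U_t)|^2=\|U_t-\tau(U_t)1\|_2^2\leq Ct^2 .
$$
If $\mu$ is the distribution of $H$, the left-hand side is
$\iint(1-\cos t(x-y))\,\mathrm d\mu(x)\,\mathrm d\mu(y)$. Divide by $t^2$ and let
$t\to0$. By Fatou's lemma $\mu$ has a finite second moment. Thus $H\in L^2(N)$, and we
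may assume that $\tau(H)=0$.

Differentiating $U_tv_j=\sigma_t(v_j)U_t$ in $L^2(N)$ gives
$-iv_j^*\delta(v_j)=v_j^*Hv_j-H$. Hence $b=\Psi(H)-H$. By \eqref{rho} this implies that
$\tau(b)=0$ and $H=-\sum_{n\geq0}\Psi^n(b)$. For $p\geq2$,
$$
\|\Psi^n(b)\|_p\leq\|\Psi^n(b)\|^{1-2/p}\,\|\Psi^n(b)\|_2^{2/p}\leq\rho^{2n/p}\|b\| .
$$
Since $1-\rho^{2/p}\geq\frac2p(1-\rho)$, we get $\|H\|_p\leq Kp\|b\|$, where
$K:=(2-2\rho)^{-1}$. Therefore
$$
\sum_{p\geq2}\frac{|\beta|^p\|H\|_p^p}{p!}\leq\sum_{p\geq2}(eKc)^p ,
$$
which is finite when $c<(eK)^{-1}$.
\end{proof}

\section{The main results}

Let $\Gamma$ be a countably infinite group. We consider $\Gamma$ as a group of unitaries
in $A=C^*_r(\Gamma)$, with $\tau$ the canonical trace and $N=L(\Gamma)$. Recall that
$\Gamma$ has \emph{rapid decay} when there are a length function $\ell$ on $\Gamma$ and
constants $C,r$ such that
\begin{equation}\label{RD}
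\|x\|\leq C(1+R)^r\|x\|_2
\end{equation}
for all $R\geq 0$ and all $x\in\mathbb C\Gamma$ supported in $\{\ell\leq R\}$. The group
is \emph{not inner amenable} when (G1) holds for a finite subset of $\Gamma$, \cite{Ef}.
We consider two cases:
\begin{itemize}
\item[(A)] $\Gamma$ has rapid decay and is not inner amenable.
\item[(B)] $\Gamma$ has property (T) and $C^*_r(\Gamma)$ is simple.
\end{itemize}
Case (A) contains the non-abelian free groups and all torsion free non-elementary
hyperbolic groups. They have rapid decay by \cite{Ha} and \cite{dlH}. They are not inner
amenable because they are non-amenable while the centralizers of their non-trivial
elements are cyclic. Case (B) contains $\PSL_d(\mathbb Z)$, $d\geq3$, by \cite{BHV} and
\cite{BCH}. We shall see that $A$ is simple with a unique trace in both cases.

\begin{thm}\label{main}
Let $\Gamma$ satisfy \textup{(A)} or \textup{(B)}, and let $\sigma$ be any flow on
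$C^*_r(\Gamma)$. There is a $\beta_0\in(0,\infty]$ such that the following holds for
$0<|\beta|<\beta_0$. If $\sigma$ is weakly inner, the Gibbs state \eqref{gibbs} exists
and is the only $\beta$-KMS state. If not, there is no $\beta$-KMS state.

One can take $\beta_0=\infty$ in each of the following cases.
\begin{itemize}
\item[(1)] There are self-adjoint elements $h_n\in A$ such that $i[h_n,x]\to\delta(x)$
for all $x$ in a subset of $D(\delta)$ which is dense in $A$.
\item[(2)] $\Gamma\subseteq D(\delta)$, and $\Gamma$ has rapid decay or is
$\PSL_d(\mathbb Z)$, $d\geq3$.
\end{itemize}
In case \textup{(B)} every flow is weakly inner.
\end{thm}

\begin{thm}\label{bidual}
Let $\Gamma$ be a hyperbolic group. Every representation of $C^*_r(\Gamma)$ which is
disjoint from the regular representation generates an injective von Neumann algebra.
That is,
$$
C^*_r(\Gamma)^{**}\ \cong\ L(\Gamma)\oplus M_0
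$$
with $M_0$ injective.
\end{thm}

For torsion free non-elementary hyperbolic groups this gives information about all flows
at all temperatures. By (K2) and Lemma \ref{normal}, an extremal $\beta$-KMS state is
either the Gibbs state or generates an injective factor.

\begin{thm}\label{zero}
Let $A$ be any simple unital separable infinite dimensional $C^*$-algebra with a unique
trace state, and let $D_+$ and $D_-$ be non-empty connected compact metric spaces. There
is an inner flow $\sigma$ on $A$ such that $\KMS_{\pm\infty}(\sigma)$ is homeomorphic to
$D_\pm$.
\end{thm}

Call a flow \emph{regular} when it satisfies (1) or (2) in Theorem \ref{main}.

\begin{cor}\label{solution}
Let $\Gamma$ be a non-abelian free group or $\PSL_d(\mathbb Z)$, $d\geq3$. Let $(S,\pi)$
be a proper simplex bundle and $D_\pm$ compact metric spaces. There is a regular flow
$\sigma$ on $C^*_r(\Gamma)$ with KMS bundle isomorphic to $(S,\pi)$ and
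$\KMS_{\pm\infty}(\sigma)$ homeomorphic to $D_\pm$ if and only if
\begin{itemize}
\item $\pi:S\to\mathbb R$ is a bijection and $D_\pm$ are non-empty and connected, or
\item $\Gamma$ is free, $S=\pi^{-1}(0)$ is a single point and $D_\pm$ are empty.
\end{itemize}
\end{cor}

The proofs take up the rest of this section.

\subsection{Approximation by normal states}

Let $\mathcal N$ be the convex set of faithful normal states on $N=L(\Gamma)$, regarded
as states on $A$. Each $\psi\in\mathcal N$ is separating. Its bimodule is
$L^2(N)=\ell^2(\Gamma)$ with the usual left and right multiplication, and $\Omega_\psi$
is the square root of the density of $\psi$. These vectors are dense in the set of
positive unit vectors of $L^2(N)$.

\begin{prop}\label{approx}
Assume that $\Gamma$ has rapid decay, and let $\varphi$ be a separating state on $A$.
There is a sequence $\{\psi_n\}$ in $\mathcal N$ such that
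$$
\lim_{n\to\infty}\langle x\Omega_{\psi_n}y,\Omega_{\psi_n}\rangle
=\langle x\Omega_\varphi y,\Omega_\varphi\rangle\qquad\forall x,y\in A .
$$
\end{prop}
\begin{proof}
We show first that
\begin{equation}\label{sup}
\sum_{j=1}^k s_\varphi(x_j)\ \leq\ \sup_{\psi\in\mathcal N}\sum_{j=1}^k s_\psi(x_j)
\end{equation}
for all $x_1,\dots,x_k\in\mathbb C\Gamma$. Adding the elements $x_j^*$ to the list doubles
both sides, so we may assume that the adjoint operation permutes the list. The formula
$\xi\mapsto\sum_jx_j\xi x_j^*$ then defines self-adjoint operators $T_\varphi$ on
$H_\varphi$ and $T_\tau$ on $L^2(N)$, and the left-hand side of \eqref{sup} is
$\langle T_\varphi\Omega_\varphi,\Omega_\varphi\rangle$.

Choose $R$ such that all the $x_j$ are supported in $\{\ell\leq R\}$. For
$w\in\{1,\dots,k\}^{2n}$ let $x_w$ be the corresponding product of $2n$ factors. It is
supported in $\{\ell\leq2nR\}$. By Jensen's inequality and \eqref{RD},
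\begin{align*}
\langle T_\varphi\Omega_\varphi,\Omega_\varphi\rangle^{2n}
&\leq\langle T_\varphi^{2n}\Omega_\varphi,\Omega_\varphi\rangle
=\sum_w\langle x_w\Omega_\varphi x_w^*,\Omega_\varphi\rangle\leq\sum_w\|x_w\|^2\\
&\leq C^2(1+2nR)^{2r}\sum_w\|x_w\|_2^2
=C^2(1+2nR)^{2r}\langle T_\tau^{2n}1,1\rangle .
\end{align*}
Taking roots and letting $n\to\infty$ we obtain
$\langle T_\varphi\Omega_\varphi,\Omega_\varphi\rangle\leq\|T_\tau\|$. The operator
$T_\tau$ preserves the positive cone of $L^2(N)$. Its norm is therefore the supremum of
$|\langle T_\tau\xi,\xi\rangle|$ over self-adjoint unit vectors $\xi$, and for these
$|\langle T_\tau\xi,\xi\rangle|\leq\langle T_\tau|\xi|,|\xi|\rangle$. Thus $\|T_\tau\|$
is the right-hand side of \eqref{sup}, which is now proved.

By the concavity in Lemma \ref{formula}, the set
$$
\{t\in\mathbb R^k:\ \text{there is a }\psi\in\mathcal N\text{ such that }
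t_j\leq s_\psi(x_j)\ \forall j\}
$$
is convex. Its closure contains $(s_\varphi(x_j))_{j=1}^k$. Indeed, a functional
separating this point from the set would have coefficients $c_j\geq0$, contradicting
\eqref{sup} for the elements $\sqrt{c_j}\,x_j$. We apply this to the initial segments of
a sequence in $\mathbb C\Gamma$ which is dense in $A$. Since the functions $s_\psi$ are
equicontinuous on bounded sets, we get $\psi_n\in\mathcal N$ such that
\begin{equation}\label{liminf}
\liminf_n s_{\psi_n}(x)\geq s_\varphi(x)\qquad\forall x\in A .
\end{equation}
For $a=a^*$ and $t\in\mathbb R$ we have $s_\psi(1+ta)=1+2t\psi(a)+t^2s_\psi(a)$, and the
same holds for $\varphi$. So \eqref{liminf} gives
$$
\liminf_n\,2t\big(\psi_n(a)-\varphi(a)\big)\geq-t^2\|a\|^2 .
$$
Using small $t$ of both signs we conclude that $\psi_n\to\varphi$ in the weak* topology.
Lemma \ref{formula} and \eqref{liminf} now show that $s_{\psi_n}(x)\to s_\varphi(x)$ for
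all $x$, and the proposition follows by polarization.
\end{proof}

\subsection{Representations of hyperbolic groups}

Besides rapid decay we need two known properties of $A=C^*_r(\Gamma)$ when $\Gamma$ is
hyperbolic.
\begin{itemize}
\item The representation of $A\odot A^{op}$ on $\ell^2(\Gamma)$ by left and right
multiplication is continuous for the minimal tensor norm modulo the compact operators.
This is due to Akemann and Ostrand for free groups, \cite{AO}; see \cite{HG} for
hyperbolic groups.
\item $A$ and $A^{op}$ are exact and hence locally reflexive; see Chapters 5 and 9 in
\cite{BO}. Local reflexivity of $A$ implies that for every $C^*$-algebra $B$, a
representation of $A\odot B$ which is continuous for the minimal norm remains so when it
is extended normally in the first variable to $A^{**}\odot B$.
\end{itemize}

\noindent\emph{Proof of Theorem \ref{bidual}:}
Direct sums of injective von Neumann algebras are injective. It therefore suffices to
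consider a central summand $M$ of $A^{**}$ which is orthogonal to $N$ and has a faithful
normal state. The restriction $\varphi$ of this state to $A$ is separating and disjoint
from $\tau$, and $M=\pi_\varphi(A)''$. Let $\{\psi_n\}$ be as in Proposition
\ref{approx} and set $\xi_n:=\Omega_{\psi_n}\in\ell^2(\Gamma)$.

Let $\xi$ be the weak limit of a subsequence of $\{\xi_n\}$. For $a\geq0$ in $A$,
$$
\langle a\xi,\xi\rangle=\|a^{1/2}\xi\|^2\leq\lim_n\|a^{1/2}\xi_n\|^2=\varphi(a).
$$
Since $\varphi$ is disjoint from $\tau$, this forces $\xi=0$. Thus $\xi_n\to0$ weakly, and
$\langle K\xi_n,\xi_n\rangle\to0$ for every compact operator $K$. By the first property
above,
$$
|\langle z\Omega_\varphi,\Omega_\varphi\rangle|=\lim_n|\langle z\xi_n,\xi_n\rangle|
\leq\|z\|_{\min}\qquad\forall z\in A\odot A^{op}.
$$
As $\Omega_\varphi$ is cyclic, the representation of $A\odot A^{op}$ on $H_\varphi$ is
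continuous for the minimal norm. We apply the second property, first to $A$ and then to
$A^{op}$. It shows that the product map on $M\odot JMJ=M\odot M'$ is continuous for the
minimal norm. By \cite{EL}, $M$ is semidiscrete and hence injective. \qed

\subsection{Gap sets and averaging}

\begin{lemma}\label{exists}
In both of the cases \textup{(A)} and \textup{(B)} there is a gap set contained in
$\Gamma$.
\end{lemma}
\begin{proof}
Note first that the states of $A$ given by unit vectors $\xi,\eta$ in the same
representation are at norm distance at most $2(1-|\langle\xi,\eta\rangle|^2)^{1/2}$. This
is twice the distance from $\xi$ to the line $\mathbb C\eta$.

(A): Choose $u_1=1,u_2,\dots,u_m\in\Gamma$ and $\kappa$ such that (G1) holds. By the
preceding remark, (G2) then holds for all states in $\mathcal N$. Let $\varphi$ be any
separating state and $\{\psi_n\}$ the sequence from Proposition \ref{approx}. Then
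$\psi_n\to\varphi$ in the weak* topology and
$\|[u_j,\Omega_{\psi_n}]\|\to\|[u_j,\Omega_\varphi]\|$. Since the norm is weak* lower
semi-continuous, (G2) holds for $\varphi$.

(B): The trace is unique by \cite{BKKO}, so $N$ is a factor. By property (T) there are
$u_1=1,u_2,\dots,u_m\in\Gamma$ and $\kappa>0$ such that
$\kappa^2\|\xi-P\xi\|^2\leq\sum_j\|u_j\cdot\xi-\xi\|^2$ in every unitary representation of
$\Gamma$, where $P$ projects onto the invariant vectors, \cite{BHV}. We apply this to the
representations $g\cdot\xi=g\xi g^*$. On $L^2(N)$ it gives (G1). On $H_\varphi$, an
invariant unit vector defines a trace state, which must be $\tau$. Hence
$\|\varphi-\tau\|\leq2\|\Omega_\varphi-P\Omega_\varphi\|$, also when $P\Omega_\varphi=0$,
and (G2) follows.
\end{proof}

A gap set remains a gap set when it is enlarged. We fix one,
$\{u_1=1,u_2,\dots,u_m\}\subseteq\Gamma$, which is closed under inversion, and which
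generates $\Gamma$ when $\Gamma=\PSL_d(\mathbb Z)$. From now on
$\Psi(a)=\frac1m\sum_ju_j^*au_j$. The argument for $\PSL_d(\mathbb Z)$ in the next lemma
is that of \cite{HK}.

\begin{lemma}\label{mixing}
Let $\Gamma$ satisfy \textup{(A)} or \textup{(B)}, and assume that $\Gamma$ has rapid
decay or is $\PSL_d(\mathbb Z)$, $d\geq3$. Then
$$
\lim_{n\to\infty}\Big\|\frac1n\sum_{k=0}^{n-1}\Psi^k(a)-\tau(a)1\Big\|=0
\qquad\forall a\in A .
$$
\end{lemma}
\begin{proof}
Assume rapid decay and let $g\in\Gamma\setminus\{1\}$. The element $\Psi^k(g)$ is
supported in $\{\ell\leq\ell(g)+2k\max_j\ell(u_j)\}$, and $\|\Psi^k(g)\|_2\leq\rho^k$ by
\eqref{rho}. Hence $\|\Psi^k(g)\|\to0$ by \eqref{RD}, and the assertion follows.

Let $\Gamma=\PSL_d(\mathbb Z)$. It suffices to show that $\tau$ is the only state
$\varphi$ with $\varphi\circ\Psi=\varphi$. Indeed, if the limit were not zero for some
$a=a^*$, a limit point of suitable averages of states would be a second such state. Let
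$X$ be the real projective space of dimension $d-1$. By the Markov--Kakutani theorem
$\varphi$ extends to a state $\tilde\varphi$ on $C(X)\rtimes_r\Gamma$ with
$\tilde\varphi\circ\Psi=\tilde\varphi$. Let $g_1,g_2,\dots$ be independent and uniformly
distributed in the gap set, and put $w_n=g_1\cdots g_n$. The states
$\tilde\varphi(w_n^*\,\cdot\,w_n)$ form a bounded martingale. They converge almost surely
to a random state $\varphi_\infty$ with mean $\tilde\varphi$.

The restriction of $\tilde\varphi$ to $C(X)$ is a stationary measure. By Furstenberg's
theorem, see \cite{BL}, the restriction of $\varphi_\infty$ to $C(X)$ is evaluation at a
random point $z$ whose distribution vanishes on all proper projective subspaces. Let
$g\neq1$. The fixed points of $g$ lie in finitely many such subspaces, so $gz\neq z$
almost surely. Since $C(X)$ is in the multiplicative domain of $\varphi_\infty$, this
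implies that $\varphi_\infty(g)=0$. Hence $\varphi(g)=0$.
\end{proof}

Since $\tau$ is faithful, Lemma \ref{mixing} shows that $A$ is simple also in case (A).

\medskip
\noindent\emph{Proof of Theorem \ref{main}:}
Let $c$ be the constant from Proposition \ref{key}. Choose invertible elements
$x_j\in D(\delta)$, $2\leq j\leq m$, so close to $u_j$ that the unitaries
$v_j=x_j(x_j^*x_j)^{-1/2}$ satisfy $\|v_j-u_j\|\leq c$, and set $v_1=1$. By Lemma
\ref{polar} and Proposition \ref{key}, the first assertion holds with $\beta_0=c/\|b\|$.

Now let $\beta\neq0$ be arbitrary. By (K3) and Lemma \ref{normal}, the conclusion of
Proposition \ref{key} holds for $\sigma$ if it holds for one of the flows $\sigma^h$. It
therefore suffices to find $h$ such that the element $b$ belonging to $\sigma^h$ has norm
at most $c/|\beta|$.

In case (1) we take the $x_j$ from the given dense set. The generator $\delta_n$ of
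$\sigma^{-h_n}$ satisfies $\delta_n(x_j)\to0$. By Lemma \ref{polar} also
$\delta_n(v_j)\to0$, so $h=-h_n$ works when $n$ is large.

In case (2) we take $v_j=u_j$. The element $b=-\frac im\sum_ju_j^*\delta(u_j)$ is
self-adjoint. We have $\tau(b)=0$ because the gap set is closed under inversion and
$\tau(u^*\delta(u))+\tau(u\delta(u^*))=\tau(\delta(u^*u))=0$. Passing from $\sigma$ to
$\sigma^h$ replaces $b$ by $b+\Psi(h)-h$. With
$$
h:=\frac1n\sum_{k=1}^{n-1}\sum_{l=0}^{k-1}\Psi^l(b)
$$
this equals $\frac1n\sum_{k=0}^{n-1}\Psi^k(b)$, which tends to $0$ by Lemma \ref{mixing}.

For the last assertion we use the argument from \cite{C2}. Assume (B). The flow preserves
$\tau$ and extends to $N$. For small $t$ the vector $1$ is almost invariant for the
representation $g\cdot\xi=\sigma_t(g)\xi g^*$ on $L^2(N)$, so there is an invariant vector
$\xi\neq0$. Then $\xi^*\xi$ is scalar, and $\xi$ is a multiple of a unitary which
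implements $\sigma_t$. Hence all the $\sigma_t$ are inner automorphisms of $N$. By
Kallman's theorem, \cite{Ka}, a continuous one-parameter group of inner automorphisms of
a von Neumann algebra on a separable Hilbert space is implemented by a continuous
one-parameter unitary group in the algebra. Thus $\sigma$ is weakly inner. \qed

\subsection{Zero temperature}

In this subsection $A$ is as in Theorem \ref{zero}, with trace $\tau$. Then
$N=\pi_\tau(A)''$ is a II$_1$ factor. Supports and spectral projections are taken in $N$.
For a hereditary $C^*$-subalgebra $B\subseteq A$, a \emph{$B$-state} is a state of $A$
whose restriction to $B$ has norm one.

\begin{lemma}\label{her}
Let $B\neq0$ be a hereditary $C^*$-subalgebra of $A$, and let $\eta>0$.
\begin{itemize}
\item[(i)] $B$ contains arbitrarily many mutually orthogonal non-zero hereditary
subalgebras.
\item[(ii)] There are a positive contraction $r\in B$ with support of trace at most $\eta$
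and a non-zero hereditary subalgebra of $B$ on which $r$ acts as a unit.
\item[(iii)] If $t\geq0$ is less than the trace of the support of $B$, there is a positive
contraction $k\in B$ whose support and whose spectral projection at $1$ both have trace
within $\eta$ of $t$.
\item[(iv)] For every finite set $F\subseteq A$ of self-adjoint elements there is a
non-zero hereditary $B'\subseteq B$ such that any two $B'$-states agree within $\eta$ on
$F$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) holds because $B$ is infinite dimensional, and (ii) follows from (i) and functional
calculus. For (iii), use Kaplansky's theorem to approximate in $\|\cdot\|_2$ a projection
of trace $t$ in $\overline B^{\,w}$ by a positive contraction from $B$. Then apply to it
a continuous function into $[0,1]$ which is $0$ near $0$ and $1$ near $1$.

For (iv) we may assume that $F=\{a\}$. Let $\theta$ be the supremum of $\varphi(a)$ over
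the $B$-states, and set $a':=a-\theta+\eta$. For a suitable element $e$ of an approximate
unit in $B$, the element $y:=ea'e$ has a non-zero positive part $y_+$. With
$z:=ey_+\in B$ we have $z^*a'z=y_+^3$, which is positive and non-zero. Set
$B':=\overline{zAz^*}$. Then $w^*a'w\geq0$ for all $w\in B'$, so
$\theta-\eta\leq\varphi(a)\leq\theta$ for every $B'$-state $\varphi$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{zero}:}
Embed $D_+$ in the cube $\prod_{n\geq2}[0,1]$. For $x\in D_+$ set $w_n(x):=2^{-n}x_n$ when
$n\geq2$, and $w_1(x):=1-\sum_{n\geq2}w_n(x)$. Since $D_+$ is compact and connected, it
contains a sequence $\{x^j\}$ which has every point of $D_+$ as a cluster point, and in
which the distance from $x^j$ to $x^{j+1}$ tends to $0$. Let $\{a_j\}$ be a dense
sequence of self-adjoint elements of $A$. Fix two orthogonal non-zero hereditary
subalgebras $B^\pm$, and set $B_{0,0}:=B^+$ and $m_0:=1$.

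Assume that mutually orthogonal non-zero hereditary subalgebras
$B_{j-1,0},\dots,B_{j-1,j-1}$ and a number $m_{j-1}>0$ have been constructed. By (i) and
(iv) of Lemma \ref{her} there are mutually orthogonal non-zero hereditary subalgebras
$$
C_{j,n}\subseteq B_{j-1,n}\quad(0\leq n<j),\qquad C_{j,j}\subseteq B_{j-1,0},
$$
such that any two $C_{j,n}$-states agree within $1/j$ on $a_1,\dots,a_j$. Inside each
$C_{j,n}$ choose two orthogonal non-zero hereditary subalgebras $C'_{j,n}$ and
$C''_{j,n}$. Choose $0<m_j\leq2^{-j}m_{j-1}$ smaller than the traces of the supports of
all the $C'_{j,n}$. We make two more choices.
\begin{itemize}
\item For $1\leq n\leq j$, use (iii) with $t=m_jw_n(x^j)$ and $\eta=m_j/j^2$ to get
$k_{j,n}\in C'_{j,n}$.
\item For $0\leq n\leq j$, use (ii) with the same $\eta$ to get $r_{j,n}\in C''_{j,n}$,
and a non-zero hereditary $B_{j,n}\subseteq C''_{j,n}$ on which $r_{j,n}$ acts as a unit.
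\end{itemize}
This completes the inductive step. Set $k_j:=\sum_nk_{j,n}+\sum_nr_{j,n}$, and note that
$k_jk_{j+1}=k_{j+1}$. Let $p_j$ be the support of $k_j$, and $q_j$ the spectral
projection of $\sum_nk_{j,n}$ at $1$. Then $q_j\leq p_j-p_{j+1}$ and
\begin{equation}\label{masses}
\tau(q_j)=m_j(1+o(1)),\qquad\tau(p_j-q_j)=o(m_j).
\end{equation}

For fixed $n\geq1$ the algebras $C_{j,n}$, $j\geq n$, decrease, and all sequences of
$C_{j,n}$-states converge to the same state $\varphi_n$ as $j\to\infty$. By construction
$\varphi_l(r_{n,n})$ is $1$ when $l=n$ and $0$ otherwise. Hence
$\gamma(x):=\sum_nw_n(x)\varphi_n$ defines a homeomorphism from $D_+$ onto a set of
states. The choice of the $k_{j,n}$ ensures that the states
$\tau_j:=\tau(q_j\,\cdot)/\tau(q_j)$ satisfy
\begin{equation}\label{close}
\tau_j-\gamma(x^j)\to0\quad\text{in the weak* topology.}
\end{equation}

Choose numbers $1=E_0>E_1>E_2>\cdots>0$, tending to $0$ so fast that $\beta_j:=1/E_j$
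satisfies
\begin{equation}\label{lacunary}
\beta_j(E_{j-1}-E_j)\geq j+\log(1/m_j).
\end{equation}
Set $k^+:=\sum_{j\geq1}(E_{j-1}-E_j)k_j\in B^+$. Construct $k^-\in B^-$ from $D_-$ in the
same way, and let $\sigma_t:=\Ad e^{ith}$, where $h:=1-k^++k^-$. Since the trace is
unique, the only $\beta$-KMS state for $\sigma$ is the normalization $\omega_\beta$ of
$\tau(e^{-\beta h}\,\cdot)$.

The projections $p_j$ and $q_j$ commute with $h$, and $p_j$ decreases to $0$. We have
$h\geq E_0$ on $1-p_1$, $h\geq E_j$ on $p_j-p_{j+1}$, and $h=E_j$ on $q_j$. Let
$\beta\in[\beta_j,\beta_{j+1}]$ and consider the three parts of
$\tau(e^{-\beta h}\,\cdot)$ determined by $p_j$ and $p_{j+2}$.
\begin{itemize}
\item The part on $1-p_j$ has norm at most
$e^{-\beta E_{j-1}}\leq e^{-j}m_je^{-\beta E_j}$, by \eqref{lacunary}.
\item The part on $p_{j+2}$ has norm $O(m_{j+2})$. This is
$o(m_{j+1}e^{-\beta E_{j+1}})$ because $\beta E_{j+1}\leq1$.
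\item By \eqref{masses}, the part on $p_j-p_{j+2}$ is
$m_je^{-\beta E_j}\tau_j+m_{j+1}e^{-\beta E_{j+1}}\tau_{j+1}$, up to a relative error
$o(1)$ in norm.
\end{itemize}
Thus the norm distance from $\omega_\beta$ to the segment $[\tau_j,\tau_{j+1}]$ tends to
$0$ as $j\to\infty$, uniformly for $\beta\in[\beta_j,\beta_{j+1}]$. By \eqref{close} and
the choice of $\{x^j\}$ it follows that $\KMS_\infty(\sigma)=\gamma(D_+)$. The same
argument, applied to $2-h$, shows that $\KMS_{-\infty}(\sigma)$ is homeomorphic to $D_-$.
\qed

\medskip
\noindent\emph{Proof of Corollary \ref{solution}:}
By Theorem \ref{main}, a regular flow has either exactly one $\beta$-KMS state for every
$\beta$, or none for $\beta\neq0$. The second possibility is excluded for
$\PSL_d(\mathbb Z)$. In the first case the KMS states form a continuous curve, whose limit
sets are non-empty and connected. Conversely, Theorem \ref{zero} realizes the first item,
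since inner flows are regular.

When $\Gamma$ is free, choose a surjective homomorphism $\chi:\Gamma\to\mathbb Z$ and set
$\sigma_t(g)=e^{it\chi(g)}g$. This flow is regular. If it has a $\beta$-KMS state, Lemma
\ref{energy} gives $\beta\chi(g)\geq0$ for all $g\in\Gamma$, so $\beta=0$. This realizes
the second item. \qed

\section{Concluding remarks}

\begin{itemize}
\item We do not know if $\beta_0=\infty$ for all flows in Theorem \ref{main}. The group
elements can always be approximated by unitaries from $D(\delta)$, but our proof of Lemma
\ref{mixing} does not survive such a perturbation. Condition (1) concerns the generator.
We have not treated flows that are only assumed to be pointwise limits of inner flows.

\item By \cite{ES}, every proper simplex bundle with a single point over $0$ is a KMS
bundle on $C^*_r(\mathbb F_n)\otimes\mathcal Z$. This algebra has the same K-groups and
traces as $C^*_r(\mathbb F_n)$, so these invariants do not determine which KMS bundles
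occur.

\item Condition (G1) fails when $N$ is the injective II$_1$ factor. Our obstruction
therefore says nothing about nuclear $C^*$-algebras, and for those Thomsen's question is
not settled here.
\end{itemize}

\end{document}
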